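# Finite-Valuedness of Top-Down Tree Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transducer is finite-valued if the number of outputs per input is bounded. For word transducers and bottom-up tree transducers, classical results of Weber and Seidl show that this property is decidable, and that it brings both a decomposition into functions and a decidable equivalence problem. Top-down tree transducers escape these results, because they may copy a subtree and then make independent choices in every copy.

We prove all three results for nondeterministic top-down tree transducers, even with regular look-ahead. We characterise the finite-valued ones by a twinning property, which compares derivations with output contexts, together with a forbidden loop. We show that every $k$-valued transducer is effectively a union of $k$ deterministic transducers with look-ahead. Finally, we prove that finite-valuedness is decidable, and so is the inclusion of an arbitrary transducer in a finite-valued one.

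## 1 Introduction

Tree transducers go back to the work of Rounds [14] and Thatcher [19] on syntax-directed translation. They come in two classical forms, top-down and bottom-up, whose expressive powers are incomparable [3]. In both, nondeterminism makes equivalence undecidable, as it already does on words [10]. The usual remedy is to bound the number of outputs: a transducer is *$k$-valued* if no input has more than $k$ outputs, and *finite-valued* if it is $k$-valued for some $k$. Three questions then arise. Is finite-valuedness decidable? Is a finite-valued transducer a finite union of functional ones? Is equivalence decidable for such transducers?

For one-way word transducers, the answers are positive by results of Culik and Karhumäki [2] and Weber [20, 21], later revisited by Sakarovitch and de Souza [15]. Seidl [17] answered all three questions for bottom-up tree transducers. More recently, Filiot, Jecker, Löding, Muscholl, Puppis and Winter [8] did so for copyless streaming string transducers.

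Less is known for top-down transducers. Ésik [7] showed that functionality is decidable, and Engelfriet [5] that a functional transducer is equivalent to a deterministic one with regular look-ahead. Maneth, Seidl and Vu [12] extended the functionality test to compositions. Gallot, Lhote and Nguyễn [9] compute how fast the size of the outputs grows, but not their number. To our knowledge, the three questions have remained open for this model. The obstacle is that a top-down transducer copies first and chooses afterwards. A derivation is therefore not a labelling of the input, and exponentially many independent choices may be made at a single input node.

In this paper, we answer the three questions positively for top-down tree transducers with regular look-ahead. Our twinning property resembles, and is named after, the *contextual twinning property*, which Reynier and Villevalois [13] introduced to characterise sequentiality of string-to-context transducers. They regard the production of a run as a context, and require synchronised runs to stay close once their common part is cancelled. They then distinguish loops that are rigidly aligned from loops whose outputs can slide.

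We consider the context produced by one chain of calls of a top-down transducer, and compare it with every other derivation on the same input. Two similar behaviours occur in a single comparison. Away from the path leading to the hole, the two outputs must be aligned, which yields equations between terms. Along that path they may slide, and the sliding is measured by one integer. The bridge to valuedness is a saturation argument: contexts are injective, so once the number of outputs is maximal, every further output must fit into the context.

Several tools come from elsewhere. Bounding delays in order to bound valuedness follows [20, 15], and the use of unification for top-down transducers follows [6]. Our decomposition encodes outputs by polynomials, as in [18], and takes the irreducible components of a Zariski closure as states of an automaton, as Bell and Smertnig [1] do for weighted automata. Two auxiliary proofs are given in the Appendix.

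## 2 Models

**Trees and contexts.** For a ranked alphabet $\Delta$ and a set $X$ of additional leaves, $T_\Delta(X)$ is the set of terms over $\Delta\cup X$, and $T_\Delta=T_\Delta(\emptyset)$. The number of nodes of $r$ is $|r|$. A *context* is a term with exactly one occurrence of the leaf $\square$. We write $c[r]$ for the result of replacing $\square$ by $r$, and $cc'$ for $c[c']$. The map $r\mapsto c[r]$ is injective, and the monoid of contexts is cancellative. We may assume that the output alphabet $\Delta$ contains a constant and a unary symbol.

A *sorted alphabet* has finitely many sorts and finitely many symbols, each with a type $s_1\times\dots\times s_m\to s$. Trees and contexts over it are always well sorted.

**Top-down transducers.**

**Definition 1.** A *top-down tree transducer with regular look-ahead*, or *transducer* for short, has a finite set $Q$ of states, some of them initial, and finitely many rules
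$$q(f(x_1,\dots,x_m))\to r .$$
Here $r$ is a term over $\Delta$ and *calls* $q'(x_j)$, and each rule is guarded by regular tree languages $L_1,\dots,L_m$. To translate $f(t_1,\dots,t_m)$ in state $q$, one picks a rule such that $t_j\in L_j$ for all $j$. Each occurrence of a call $q'(x_j)$ is then replaced, independently of the others, by a translation of $t_j$ in state $q'$. The outputs of a tree are its translations in the initial states. The transducer is *deterministic* if it has one initial state and at most one rule ever applies.

The classical model is the case of trivial guards. It is convenient to move the guards into the input alphabet. A transducer over a sorted alphabet, in which every sort contains a tree, is *normalised* if:

- every state has a sort, and rules are unguarded and respect sorts;
- every state $q$ has a rule for every symbol whose result has the sort of $q$;
- each sort has at most one initial state;
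- every state is reachable by calls from an initial state.

**Lemma 2.** Given finitely many transducers, one can compute a deterministic bottom-up automaton and, for each transducer, a normalised one that realises the same relation on inputs annotated with the run of this automaton.

The proof is in Appendix A. From now on, $\mathcal T$ is a normalised transducer and $Q_s$ is its set of states of sort $s$.

Let $u$ be an input tree or an input context. The set $\mathrm{out}(q,u)$ of translations of $u$ in state $q$ is defined as above, with $\mathrm{out}(q,\square)=\{q\}$. It is finite and nonempty. If $u$ has a hole of sort $s$, it is a subset of $T_\Delta(Q_s)$. For a term $r$ over $\Delta$ and states, $\mathrm{out}(r,u)$ consists of the terms obtained by replacing each occurrence of a state $q$, independently, by an element of $\mathrm{out}(q,u)$. For every context $u$,
$$\mathrm{out}(r,u[u'])=\bigcup_{r'\in \mathrm{out}(r,u)}\mathrm{out}(r',u'). \tag{1}$$
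For a tree $t$, we put $N(q,t)=|\mathrm{out}(q,t)|$.

**Threads.** For each state and each symbol of matching sort, we fix a *default rule*. We write $r\langle u\rangle$ for the element of $\mathrm{out}(r,u)$ obtained with default rules only. If $r$ is a context, its hole is left untouched.

A *thread* is a derivation that may depart from the default rules along one chain of calls only. Formally, the thread of $q$ on $\square$ has output $q$. A thread of $q$ on $f(u_1,\dots,u_m)$ consists of a rule, at most one selected occurrence of a call $q'(x_j)$ in it, and, if there is one, a thread of $q'$ on $u_j$. The selected call is replaced by the output of that thread, and the other calls by their default outputs.

Suppose that a thread of $p$ on a context $u$ ends on the hole, in state $p'$. Replacing the corresponding leaf $p'$ of its output by $\square$ gives a context $c$, and we write $p\xrightarrow{u\mid c}p'$. Such threads compose: followed by $p'\xrightarrow{u'\mid c'}p''$, it gives $p\xrightarrow{uu'\mid c\langle u'\rangle c'}p''$. For every tree or context $u'$ and every tree $t$, we have
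$$c\langle u'\rangle[\mathrm{out}(p',u')]\subseteq \mathrm{out}(p,u[u']),\qquad\text{hence}\qquad N(p',t)\le N(p,u[t]). \tag{2}$$
In particular, $\mathcal T$ is $k$-valued if and only if $N(q,t)\le k$ for all $q$ and $t$. Two states are in the same *component* if each is reachable from the other.

**Example 3.** The following transducers read a unary symbol $a$ and leaves $\#$ and $\flat$. Their initial state is $p$. We write $q$ for the call $q(x)$, and the first rule listed is the default one. Every state outputs $0$ on a leaf unless stated otherwise.

| | Rules on $a(x)$ | Rules on leaves |
|---|---|---|
| $\mathcal T_1$ | $p\to f(p,p)$ | $p(\#)\to 0\mid 1$ |
| $\mathcal T_2$ | $p\to f(d,p)\mid f(d,d)$; $d\to f(d,d)$ | $p(\#)\to 1$ |
| $\mathcal T_3$ | $p\to f(d,p)\mid f(e,q)$; $q\to f(e,q)$; $d\to g(d)$; $e\to g(e)$ | $d(\flat)\to 1$ |
| $\mathcal T_4$ | $p\to g(p)\mid g(q)$; $q\to g(g(q))$ | |

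On $a^n(\#)$, $\mathcal T_1$ has $2^{2^n}$ outputs, whereas the same rules read bottom-up would give two. The transducer $\mathcal T_2$ has $n+1$ derivations, with outputs of exponential size, but it is $2$-valued. The transducer $\mathcal T_3$ has one output on $a^n(\#)$ and $n+1$ outputs on $a^n(\flat)$. Finally, $\mathcal T_4$ produces an unbounded number of different sizes.

## 3 Delays and Twinning Properties

In [13], two synchronised runs are compared by removing a longest common factor of their outputs. For trees, we remove their common upper part.

**Definition 4 (Delays).** Let $r\in T_\Delta(Q_s)$, and let $c$ be a term or a context over $\Delta\cup Q_s$. If $r=g(r_1,\dots,r_m)$ and $c=g(c_1,\dots,c_m)$ for the same $g\in\Delta$, we put
$$\mathrm{dl}(r,c)=\bigcup_j\mathrm{dl}(r_j,c_j).$$
Otherwise $\mathrm{dl}(r,c)=\{(r,c)\}$. The elements of $\mathrm{dl}(r,c)$ are the *delays* of $(r,c)$.

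If $c$ is a context, exactly one delay contains $\square$. It is the *main delay*. Delays without $\square$ are *side delays*. A delay is a *clash* if both its components have their root in $\Delta$.

If a delay $(l,l')$ is not a clash, then $l$ is a state, or $l'$ is a state, or $l'=\square$.

**Definition 5 (Contextual twinning property).** A *history* ending in $p$ consists of a thread $p_0\xrightarrow{u\mid c}p$, with $p_0$ in the component of $p$, and a term $r\in\mathrm{out}(p_0,u)$. The *delays at $p$* are the delays of the pairs $(r,c)$ arising in this way. We say that $\mathcal T$ satisfies the *contextual twinning property* (CTP) if there are finitely many delays at each state.

The CTP only concerns the upper part of the input. As $\mathcal T_3$ shows, it also matters what a side delay becomes further down.

**Definition 6 (Violation, successors).** Let $(l,l')$ be a pair of terms in $T_\Delta(Q_s)$. It is *violated* on a tree $t$ if $\mathrm{out}(l,t)\neq\{l'\langle t\rangle\}$. For a context $u$, its *$u$-successors* are the elements of the sets $\mathrm{dl}(r,l'\langle u\rangle)$ with $r\in\mathrm{out}(l,u)$.

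**Lemma 7.**

1. Let $c$ be a context, and let $(l,l')$ be the main delay of $(r,c)$. If some side delay of $(r,c)$ is violated on $t$, then some element of $\mathrm{out}(r,t)$ is not of the form $c\langle t\rangle[y]$. Otherwise $\mathrm{out}(r,t)=G[\mathrm{out}(l,t)]$, where $G$ is the context such that $c\langle t\rangle=G\,l'\langle t\rangle$.
2. A pair is violated on $u[t]$ if and only if one of its $u$-successors is violated on $t$.
3. If $p\xrightarrow{u\mid c'}p$, then the $u$-successors of a side delay at $p$ are side delays at $p$.

*Proof.* The terms $r$ and $c$ arise from a common term by plugging in the components of their delays at pairwise incomparable positions. An element of $\mathrm{out}(r,t)$ is obtained by independent choices at these positions, each from a nonempty set. This gives item 1. When $c$ has no hole, it also shows that $(r,c)$ is violated on $t$ exactly when one of its delays is. Together with (1), this gives item 2.

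For item 3, let $(l,l')$ occur at position $\pi$ in a history $(r,c)$, and let $r'\in\mathrm{out}(l,u)$. Extend $r$ over $u$, using $r'$ at position $\pi$ and default outputs elsewhere. Extend $c$ to $c\langle u\rangle c'$. This is a history ending in $p$. Its two terms still agree above $\pi$, and at $\pi$ they carry $r'$ and $l'\langle u\rangle$. ∎

**Definition 8 (Diverging loop).** A *diverging loop* consists of a thread $p\xrightarrow{u\mid c}p$, a tree $t$ and a finite set $E$ of pairs of terms such that:

1. every pair in $E$ is violated on $t$;
2. every pair in $E$ has a $u$-successor in $E$;
3. for some $r\in\mathrm{out}(p,u)$, a side delay of $(r,c)$ belongs to $E$.

In Example 3, $\mathcal T_1$, $\mathcal T_2$ and $\mathcal T_3$ satisfy the CTP. For $u=a(\square)$, the transducer $\mathcal T_1$ has a diverging loop with $t=\#$ and $E=\{(p,p)\}$, and $\mathcal T_3$ has one with $t=\flat$ and $E=\{(e,d)\}$. The transducer $\mathcal T_4$ has no diverging loop, but it has infinitely many main delays $(g^i(q),\square)$.

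## 4 Main Result

**Theorem 9.** For a normalised transducer $\mathcal T$, the following are equivalent:

1. $\mathcal T$ is finite-valued;
2. $\mathcal T$ satisfies the CTP and has no diverging loop;
3. $\mathcal T$ is equivalent to a finite union of deterministic transducers.

*Proof.* Propositions 11 and 12 below give $1\Rightarrow2$. The converse is Proposition 15 in Section 5. The implication $1\Rightarrow3$ is Theorem 18 in Section 6, and $3\Rightarrow1$ is immediate. ∎

The next lemma plays the role that the Lipschitz property has in [13].

**Lemma 10 (Saturation).** Suppose that $\mathcal T$ is finite-valued. For every state $p$ there is a tree $t_p$ such that, for every history $(r,c)$ ending in $p$,
$$\mathrm{out}(r,t_p)\subseteq c\langle t_p\rangle[\mathrm{out}(p,t_p)].$$

*Proof.* Let $k$ be the maximum of $N(p',t)$ over all states $p'$ in the component of $p$ and all trees $t$. Each such $p'$ is reachable from $p$, so by (2) there is a tree $t_p$ with $N(p,t_p)=k$.

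Consider a history with thread $p_0\xrightarrow{u\mid c}p$. The set $c\langle t_p\rangle[\mathrm{out}(p,t_p)]$ has $k$ elements. It is contained in $\mathrm{out}(p_0,u[t_p])$, which has at most $k$ elements. The two sets are thus equal, and the second contains $\mathrm{out}(r,t_p)$ by (1). ∎

**Proposition 11.** If $\mathcal T$ is finite-valued, then it satisfies the CTP. Moreover, no delay at $p$ is a clash, and no side delay at $p$ is violated on $t_p$.

*Proof.* By Lemmas 10 and 7(1), every side delay $(l,l')$ at $p$ satisfies $\mathrm{out}(l,t_p)=\{l'\langle t_p\rangle\}$. Cancelling the context $G$ of Lemma 7(1), every main delay $(l,l')$ at $p$ satisfies
$$\mathrm{out}(l,t_p)\subseteq l'\langle t_p\rangle[\mathrm{out}(p,t_p)].$$
Both statements rule out clashes.

So one component of each delay is a state or $\square$. The other component then has an instance in one of the finitely many finite sets $\mathrm{out}(q,t_p)$. Its height is therefore bounded, and there are finitely many delays at $p$. ∎

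**Proposition 12.** If $\mathcal T$ has a diverging loop, then it is not finite-valued.

*Proof.* With the notation of Definition 8, let $t_n=u^n[t]$. By induction on $n$, using Lemma 7(2), every pair in $E$ is violated on $t_n$. By Lemma 7(1), $\mathrm{out}(p,t_{n+1})$ then contains an element outside $c\langle t_n\rangle[\mathrm{out}(p,t_n)]$. It also contains that set, by (2). Hence $N(p,t_{n+1})>N(p,t_n)$ for all $n$. ∎

## 5 Analysis of Loops

In this section, $\mathcal T$ satisfies the CTP but is not finite-valued. We construct a diverging loop.

### 5.1 Loops that create outputs

**Lemma 13.** For every $n$, there are a state $p$, trees $t_0,\dots,t_n$ and threads $p\xrightarrow{u_i\mid c_i}p$ such that, for $1\le i\le n$,
$$t_{i-1}=u_i[t_i]\qquad\text{and}\qquad N(p,t_{i-1})>N(p,t_i).$$

*Proof.* Let $R$ be the number of rules, and let $m\ge1$ bound the number of call occurrences in a rule. Start from a pair $(q,t)$ with $N(q,t)$ large. Among all calls in all rules applicable at the root of $t$, move to one whose pair $(q',t')$ maximises $N$. Then
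$$N(q',t')\le N(q,t)\le R\cdot N(q',t')^m .$$
Repeat this until no call is available, at which point $N\le R$.

By the second inequality, the number of distinct values of $N$ met along the way tends to infinity with the initial value. So we may pick $n+1$ pairs with distinct values and the same state $p$. The calls between consecutive ones form the required threads. ∎

Let $D$ bound the number of delays at any state, and fix a sequence as in Lemma 13 with $n=(D+1)2^D$. For $i\le j$, write $p\xrightarrow{u_{ij}\mid c_{ij}}p$ for the composition of the loops $i,\dots,j$. Put $C_i=c_i\langle t_i\rangle$, so that
$$c_{ij}\langle t_j\rangle=C_i\cdots C_j .$$
Since $N(p,t_{i-1})>N(p,t_i)$, we can choose
$$o_i\in\mathrm{out}(p,t_{i-1})\setminus C_i[\mathrm{out}(p,t_i)]. \tag{3}$$

### 5.2 From new outputs to a diverging loop

Sliding along the path to the hole can account for only boundedly many of the outputs $o_i$.

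**Lemma 14.** For every $j$ with $D<j\le n$, there are $i\in\{j-D,\dots,j\}$ and $r\in\mathrm{out}(p,u_{ij})$ such that a side delay of $(r,c_{ij})$ is violated on $t_j$.

*Proof.* Suppose not. For each of the $D+1$ indices $i$, use (1) to choose $r_i\in\mathrm{out}(p,u_{ij})$ with $o_i\in\mathrm{out}(r_i,t_j)$. Each $(r_i,c_{ij})$ is a history ending in $p$. So two of them, with indices $i<i'$, have the same main delay $(l,l')$.

Put $L=l'\langle t_j\rangle$. By Lemma 7(1), there are contexts $G$ and $G'$ such that
$$\mathrm{out}(r_i,t_j)=G[\mathrm{out}(l,t_j)],\qquad C_i\cdots C_j=GL,$$
$$\mathrm{out}(r_{i'},t_j)=G'[\mathrm{out}(l,t_j)],\qquad C_{i'}\cdots C_j=G'L.$$
Cancelling $L$ gives $G=C_i\cdots C_{i'-1}G'$. Using (1) and then (2), we obtain
$$o_i\in C_i\cdots C_{i'-1}[\mathrm{out}(r_{i'},t_j)]\subseteq C_i\cdots C_{i'-1}[\mathrm{out}(p,t_{i'-1})]\subseteq C_i[\mathrm{out}(p,t_i)].$$
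This contradicts (3). ∎

**Proposition 15.** If $\mathcal T$ satisfies the CTP and is not finite-valued, then it has a diverging loop.

*Proof.* Let $V_j$ be the set of side delays at $p$ that are violated on $t_j$. There are $2^D+1$ multiples of $D+1$ in $\{0,\dots,n\}$, so two of them, $a<b$, satisfy $V_a=V_b$. Take
$$E=V_b,\qquad t=t_b,\qquad u=u_{a+1,b},\qquad c=c_{a+1,b}.$$
Condition 1 of Definition 8 holds by the choice of $E$.

A pair in $E=V_a$ is violated on $t_a=u[t]$. By Lemma 7(2), it has a $u$-successor that is violated on $t$. By Lemma 7(3), this successor is a side delay at $p$, so it lies in $V_b=E$. This is condition 2.

Lemma 14 with $j=b$ gives an index $i\ge b-D\ge a+1$ and a term $r\in\mathrm{out}(p,u_{ib})$ such that $(r,c_{ib})$ has a side delay in $E$. Let $H=c_{a+1,i-1}\langle u_{ib}\rangle$, or $H=\square$ if $i=a+1$. Then $H[r]\in\mathrm{out}(p,u)$ by (2), and $c=Hc_{ib}$. Every delay of $(r,c_{ib})$ is a delay of $(H[r],c)$, which gives condition 3. ∎

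## 6 Decomposition

We replace each state by $k$ deterministic copies that together list its outputs. The look-ahead tells the copies which rules to apply.

**Construction.** A *candidate* for $(q,f)$ is the right-hand side of a rule for $q$ and $f$ in which each occurrence of a call carries an index in $\{1,\dots,k\}$.

A *$k$-cover* consists of a complete deterministic bottom-up automaton $\mathcal B$, whose states refine the sorts, and a choice of candidates. For each transition $\tau$ of $\mathcal B$ on a symbol $f$, each state $q$ of matching sort and each $i\le k$, it specifies a candidate $\gamma(\tau,q,i)$ for $(q,f)$.

A $k$-cover defines functions $g_{q,i}$ recursively. The *value* of a candidate on $f(t_1,\dots,t_m)$ is obtained by replacing each call $q'(x_j)$ of index $i'$ by $g_{q',i'}(t_j)$. If $\mathcal B$ takes the transition $\tau$ at the root of $t$, then $g_{q,i}(t)$ is the value of $\gamma(\tau,q,i)$ on $t$. Each $g_{q,i}$ is realised by a deterministic transducer with look-ahead $\mathcal B$.

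The cover is *valid* if, for all $\tau$ and $q$, every candidate has the same value as one fixed $\gamma(\tau,q,i)$ on all trees with root transition $\tau$. Validity is decidable, because equivalence of deterministic top-down tree transducers with regular look-ahead is decidable [7, 6].

**Lemma 16.** For a valid $k$-cover, $\mathrm{out}(q,t)=\{g_{q,1}(t),\dots,g_{q,k}(t)\}$ for all $q$ and $t$.

*Proof.* We use induction on $t$. By the induction hypothesis, $\mathrm{out}(q,t)$ is exactly the set of values of the candidates on $t$. Validity gives the claim. ∎

**Lemma 17.** If $\mathcal T$ is $k$-valued, then it has a valid $k$-cover.

*Proof.* Number the symbols of $\Delta$ from $0$ to $|\Delta|-1$. Encode $g(y_1,\dots,y_m)$ by the number of $g$ plus $|\Delta|$ times the Cantor tupling of the codes of $y_1,\dots,y_m$. This embeds $T_\Delta$ in $\mathbb N$, and every output symbol acts as a polynomial with rational coefficients.

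For a sort $s$, let $R_s$ be the set of vectors $(y_{q,i})_{q\in Q_s,\,i\le k}$ such that, for some tree $t$ of sort $s$, every $y_{q,i}$ lies in $\mathrm{out}(q,t)$. The Zariski closure of $R_s$ over $\mathbb C$ has finitely many irreducible components. These will be the states of $\mathcal B$ of sort $s$.

Consider a symbol $f:s_1\times\dots\times s_m\to s$ and components $W_1,\dots,W_m$ of the corresponding sorts. Put $R=\prod_j R_{s_j}$ and $W=\prod_j W_j$. Then $W$ is irreducible and lies in the closure of $R$.

The candidates for $(q,f)$ are polynomial functions. At a point of $R$ witnessed by trees $t_1,\dots,t_m$, their values lie in $\mathrm{out}(q,f(t_1,\dots,t_m))$, which has at most $k$ elements. So for any $k+1$ candidates, the product of their pairwise differences vanishes on $R$, and hence on $W$. By irreducibility, two of them coincide on $W$.

The candidates therefore define at most $k$ functions on $W$. For $\tau=(f,W_1,\dots,W_m)$, choose $\gamma(\tau,q,1),\dots,\gamma(\tau,q,k)$ so as to represent them all.

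These choices, for all $q\in Q_s$, form a polynomial map that sends $R$ into $R_s$. It sends the irreducible set $W$ into some component of the closure of $R_s$, which we take as the target of $\tau$. By induction on $t$, the vector $(g_{q,i}(t))_{q,i}$ lies in the component that $\mathcal B$ reaches on $t$. The cover is thus valid. ∎

**Theorem 18.** Given a transducer and an integer $k$, one can decide whether the transducer is $k$-valued. If it is, one can compute $k$ deterministic transducers whose union is equivalent to it.

*Proof.* Normalise the transducer. Search in parallel for a valid $k$-cover and for an input with more than $k$ outputs. By Lemmas 16 and 17, exactly one search succeeds. From a valid cover, the $i$-th deterministic transducer finds the sort of the input by look-ahead. It then computes $g_{q,i}$ for the initial state $q$ of that sort, if there is one. ∎

## 7 Decision

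**Theorem 19.** It is decidable whether a top-down tree transducer with regular look-ahead is finite-valued.

Both finite-valuedness and the existence of a diverging loop have finite certificates. It remains to find one for the failure of the CTP. We express the conclusion of Lemma 10 as constraints on unknown terms, and apply compactness.

Fix a state $p$ of sort $s$. A *valuation* is a map $\theta:Q_s\to T_\Delta$, extended to terms and contexts by substitution. A history $(r,c)$ ending in $p$ is *simple* if $r$ is the output of a thread. Its *offset* under $\theta$ is $|\theta(r)|-|\theta(c)|$, which is an affine function of the sizes $|\theta(q)|$.

**Lemma 20.** One can compute an integer $K$ with the following property. For every state $p$ and every valuation $\theta$, the set of offsets of the simple histories ending in $p$ is either infinite or of cardinality at most $K$.

The proof is in Appendix B. What matters is that $K$ does not depend on $\theta$.

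Let $\Phi_p$ be the following recursively enumerable set of constraints on $\theta$:

- **(F1)** $\theta(l)=\theta(l')$, for every side delay $(l,l')$ at $p$;
- **(F2)** the constraint *false*, for every main delay at $p$ that is a clash;
- **(F3)** "two of these histories have the same offset", for every $K+1$ simple histories ending in $p$.

**Lemma 21.** If $\mathcal T$ is finite-valued, then every $\Phi_p$ is satisfiable.

*Proof.* Take $\theta(q)=q\langle t_p\rangle$. Proposition 11 gives (F1), and shows that there is no constraint of type (F2). By Lemma 10, every history satisfies $\theta(r)=\theta(c)[y]$ for some $y\in\mathrm{out}(p,t_p)$, so its offset is $|y|-1$. There are thus finitely many offsets, and Lemma 20 gives (F3). ∎

**Lemma 22.** If every $\Phi_p$ is satisfiable, then $\mathcal T$ satisfies the CTP.

*Proof.* Let $\theta$ satisfy $\Phi_p$. By (F1) and (F2), no delay at $p$ is a clash. In a side delay, one component is a state $q$, and by (F1) the other has size at most $|\theta(q)|$. So there are finitely many side delays.

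Now let $(l,l')$ be the main delay of a simple history. The common upper part and, by (F1), the side delays contribute equally to $|\theta(r)|$ and $|\theta(c)|$. The offset is therefore $|\theta(l)|-|\theta(l')|$. By (F3), its absolute value is bounded by some $B$.

- If $l'=\square$, then $|l|\le B+1$.
- If $l$ is a state, then $|l'|\le B+|\theta(l)|$.

Hence both components of the main delay of a simple history have height at most some $h$.

Finally, take any history $(r,c)$, with main delay $(l,l')$ at position $\pi_0$, and let $\pi$ be a position of $l$. In the derivation of $r$, keep the chain of rules that leads to position $\pi_0\pi$, and use default rules elsewhere. This is a thread, and its output $r'$ carries the same symbols as $r$ on the whole path to $\pi_0\pi$, endpoint included.

The main delay of the simple history $(r',c)$ is then also at $\pi_0$. Its second component is $l'$, and its first component contains the position $\pi$. As $\pi$ was arbitrary, $l$ and $l'$ have height at most $h$. So there are finitely many main delays. ∎

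**Lemma 23.** If $\Phi_p$ is unsatisfiable, then so is a finite subset of it. Satisfiability of a finite subset is decidable.

*Proof.* Adding to a solvable finite system of term equations an equation that its most general unifier does not satisfy has one of two effects. Either the system becomes unsolvable, or its most general unifier has fewer free variables. So (F1) is equivalent to a finite subset of itself.

A constraint of type (F3) says that a product of affine functions of the sizes $|\theta(q)|$ vanishes. By Hilbert's basis theorem, finitely many such constraints imply all the others. The same is trivially true of (F2). This proves the first claim.

Given a finite subset, reject it if it contains *false* or if its equations have no unifier. Otherwise, compute their most general unifier. The sizes $|\theta(q)|$ become affine functions of the sizes of its free variables. These range over all positive integers, since $\Delta$ has a constant and a unary symbol. What remains is a formula of Presburger arithmetic. ∎

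*Proof of Theorem 19.* Normalise the transducer, and run three searches in parallel:

1. for an integer $k$ such that $\mathcal T$ is $k$-valued, using Theorem 18;
2. for an unsatisfiable finite subset of some $\Phi_p$, using Lemma 23;
3. for a diverging loop, whose conditions involve only computable finite sets.

If $\mathcal T$ is finite-valued, then the first search succeeds. The other two do not, by Lemma 21 and Proposition 12.

Otherwise, the first search does not succeed. If some $\Phi_p$ is unsatisfiable, the second one does. If all of them are satisfiable, then the CTP holds by Lemma 22, and the third search succeeds by Proposition 15. ∎

**Theorem 24.** Given a transducer $\mathcal T$ and a finite-valued transducer $\mathcal T'$, one can decide whether the relation of $\mathcal T$ is included in that of $\mathcal T'$, and whether the two are equal.

*Proof.* Normalise both over the same sorts. If $\mathcal T$ is not finite-valued, then inclusion and equality both fail. Inclusion also fails if some sort has an initial state in $\mathcal T$ but none in $\mathcal T'$.

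Otherwise, decompose the transducers into functions $g_1,\dots,g_k$ and $h_1,\dots,h_{k'}$. Inclusion means that $\prod_j(g_i(t)-h_j(t))=0$ for all $i$ and all $t$ in the domain of $\mathcal T$, where trees are encoded as in Lemma 17. Its failure is semi-decidable.

Suppose that inclusion holds. Refine the sorts by the look-ahead automata of the two covers, and associate with each tree the vector of all the functions of both covers. This vector is computed bottom-up by polynomial maps. As in Lemma 17, the irreducible components of the closures of the sets of reachable vectors form a deterministic bottom-up automaton. On each component, and for each $i$, one fixed factor $g_i-h_j$ vanishes.

There is thus a finite partition of the domain into regular languages such that, on each part, every $g_i$ equals some fixed $h_j$. Such a partition can be found by enumeration and verified by [7, 6]. Hence inclusion is decidable. Equality is inclusion in both directions. ∎

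## 8 Conclusion

We have characterised the finite-valued top-down tree transducers by a contextual twinning property and a forbidden loop. We have also shown that finite-valuedness is decidable, that $k$-valued transducers decompose into $k$ deterministic ones with look-ahead, and that their equivalence is decidable. Since deterministic transducers with look-ahead are closed under composition [4], so are the finite-valued ones.

Our procedures rely on compactness and give no complexity bound. A computable bound on the delays of a finite-valued transducer would be a first step towards one. We also leave open finite-valuedness for arbitrary compositions of tree transducers and for top-down transducers with string output. In both cases, sliding is no longer confined to a single path.

## Appendix A. Proofs of Section 2: Models

*Proof of Lemma 2.* The domain of each state of a transducer is effectively regular [14, 4]. Compute a complete deterministic bottom-up automaton, with all states reachable, that recognises all these domains and all guards [16]. Its states are the sorts and its transitions are the sorted symbols. Annotation by the run is then a bijection between input trees and sorted trees.

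The new states are the pairs $(q,s)$ such that the trees of sort $s$ belong to the domain of $q$. For a sorted symbol, keep the rules whose guards hold and all of whose calls correspond to new states. Both conditions depend only on the sorts of the children. These are exactly the rules that can start a successful derivation. Hence translations are preserved, and each new state has a rule for each symbol of its sort.

For every sort that has initial states, add a fresh state carrying all their rules, and make it the only initial state of that sort. Finally, delete the unreachable states. ∎

## Appendix B. Proofs of Section 7: Decision

We use the following result.

**Theorem 25 (Mandel and Simon [11]).** There is a computable function of $d$ and $m$ that bounds the cardinality of every finite semigroup generated by $m$ rational $d\times d$ matrices.

An *affine evaluation* of dimension $d$ on a sorted alphabet $\Gamma$ maps trees to $\mathbb Q^d$ by
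$$e(f(t_1,\dots,t_m))=\sum_j A_{f,j}\,e(t_j)+b_f ,$$
for rational matrices $A_{f,j}$ and vectors $b_f$.

**Lemma 26.** From $\Gamma$ and $d$ one can compute an integer $K'$ with the following property. For every affine evaluation $e$, every sort $s_0$ and every linear form $\lambda$, the set
$$F=\{\lambda(e(t)) : t\text{ has sort }s_0\}$$
is either infinite or of cardinality at most $K'$.

*Proof.* Assume that $F$ is finite and nonempty. Discard the empty sorts, and fix a tree $z_s$ of each remaining sort $s$. For $t$ of sort $s$, put $e'(t)=e(t)-e(z_s)$, and let $V_s$ be the span of these vectors. For a symbol $f:s_1\times\dots\times s_m\to s$, we have
$$e'(f(t_1,\dots,t_m))=\sum_jA_{f,j}\,e'(t_j)+b'_f,\qquad b'_f=e'(f(z_{s_1},\dots,z_{s_m}))\in V_s .$$
In particular, $A_{f,j}V_{s_j}\subseteq V_s$.

Let $x$ be a node of sort $s$ in a tree $t$ of sort $s_0$, and let $f_x$ be its symbol. Define $\varphi_x$ as the restriction to $V_s$ of $\lambda A_{f_1,j_1}\cdots A_{f_h,j_h}$, where $(f_1,j_1),\dots,(f_h,j_h)$ is the path from the root to $x$. Then
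$$\lambda(e'(t))=\sum_x\varphi_x(b'_{f_x}). \tag{4}$$

If $u$ is the context above $x$, then for every tree $t'$ of sort $s$,
$$\varphi_x(e'(t'))=\lambda(e(u[t']))-\lambda(e(u[z_s]))\in F-F .$$
Since $V_s$ has a basis of vectors $e'(t')$, only finitely many forms $\varphi_x$ occur.

View these forms in the dual of $\bigoplus_sV_s$, whose dimension is at most $d$ times the number of sorts. Each pair $(f,j)$ acts linearly on this dual by composition with $A_{f,j}$, and by zero on forms of the wrong sort. Apart from possibly $0$, the orbit of $\lambda|_{V_{s_0}}$ consists of the forms $\varphi_x$, so it is finite. On the span of this orbit, the maps therefore generate a finite semigroup. By Theorem 25, the number of forms $\varphi_x$ is at most some $M$ computable from $\Gamma$ and $d$.

Suppose that a node and one of its proper descendants have the same sort and the same form. Replace the context between them by $i\ge0$ copies of it. All copies receive the same forms, and the forms at the other nodes do not change. The sum (4) thus changes by $(i-1)$ times a constant. This constant is $0$ because $F$ is finite, so the context can be deleted without changing the value.

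Every element of $F$ is therefore attained on a tree whose height is at most $M$ times the number of sorts. We take for $K'$ the number of such trees. ∎

*Proof of Lemma 20.* Fix $p$. A simple history ending in $p$ is given by an input context and two threads on it, the first of which reaches the hole in state $p$. Encode it by labelling each node with the rule and the selected call of each thread that visits the node. The hole becomes a leaf symbol.

These encodings are trees over a finite sorted alphabet. Its sorts are triples $(s,a,b)$, where $a,b\in Q_s\cup\{\bot\}$ are the states of the two threads, and $\bot$ means that the thread is absent. Hole symbols have $a=p$. Any other node with $a\ne\bot$ passes the first thread to exactly one child. The trees of sort $(s,p_0,p_0)$, with $p_0$ in the component of $p$, then encode exactly the simple histories that start in $p_0$ and end in $p$.

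Given $\theta$, associate with a node, whose subtree or subcontext is $u'$, the vector consisting of:

- the sizes $|\theta(q\langle u'\rangle)|$, for the states $q$ of its sort;
- the size under $\theta$ of the context produced from this node by the first thread;
- the size under $\theta$ of the output produced from this node by the second thread.

Missing entries are $0$. At a hole symbol, this vector is a constant determined by $\theta$. At any other node, it is an affine function of the vectors of the children, read off the rules. So it is an affine evaluation of dimension $|Q|+2$, and the offset is the difference of its last two coordinates.

Neither the alphabet nor the dimension depends on $\theta$. We apply Lemma 26 to each $p_0$, add up the bounds, and take the maximum over $p$. ∎
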